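\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introex}{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathfrak D}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

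\title{Polyhedral Divisors and Integral Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Altmann and Hausen that
presents normal affine varieties with effective torus action by proper
polyhedral divisors. Both directions follow from one lemma on integral
closure. The base variety and the divisor are written down from
homogeneous generators, and no Geometric Invariant Theory is used.
\end{abstract}

\maketitle

\section*{Introduction}

We give a short proof of a theorem of Altmann and Hausen~\cite{AH}:
the normal affine varieties with an effective torus action are exactly
the spectra of the section algebras of proper polyhedral divisors.
The proof works in every complexity and relies only on textbook facts
about valuations and linear inequalities.

In~\cite{AH}, the two directions are treated by different methods.
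Finite generation of the section algebra is reduced to the case of one
ample divisor by means of a subdivision, a change of lattice and a
projective bundle. The converse uses the fan of GIT-chambers, the
inverse limit of the GIT-quotients, a connectedness statement for the
fibers over these quotients, and a comparison of sheaves pulled back
from them. Gillard~\cite{Gi} extended the theorem to all fields of
characteristic zero, and Mart\'inez-N\'u\~nez~\cite{MN} adapted the
original proof to arbitrary fields. The work closest to ours is that of
Langlois~\cite{La} in complexity one. There the base is a regular
curve, determined in advance, and he computes the divisor from
homogeneous generators. In higher complexity one has to find a
birational model on which his formula works.

Here is how we find it. Let $A$ be a normal affine algebra, effectively
graded by a lattice $M$, and write homogeneous generators as
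$a_i=f_i\chi^{u_i}$ with invariant rational functions $f_i$.
By Gordan's lemma, the pairs of monomials of equal degree form a
finitely generated monoid. Each generating pair has a ratio $g_k$, and
we take
$$
Y \;:=\; \text{normalized closure of the image of }
\Spec A \dashrightarrow \Spec A_0\times(\PP^1)^m ,
$$
where the map to $(\PP^1)^m$ is $(g_1,\dots,g_m)$. A prime divisor
$P\subset Y$ receives the coefficient
$$
\Delta_P \;:=\;
\{v;\ \langle u_i,v\rangle\ge-\ord_P f_i \text{ for all } i\}.
$$
An exchange argument of a few lines shows that at each point of $Y$,
one of the monomials of a given degree divides all the others. This
gives semiampleness. Bigness is witnessed by the affine set where all
$g_k$ are invertible.

\begin{introex}
For $V(z_1^3+z_2^4+z_3z_4)\subset\K^4$ with the action of a
two-dimensional torus considered in~\cite{AH}, the nonconstant $g_k$
are the ratios of $z_1^3$, $z_2^4$ and $z_3z_4$. Hence $Y=\PP^1$.
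The coefficients are computed in Section~\ref{sec:examples}.
\end{introex}

The second ingredient is Lemma~\ref{closure}: a section algebra is the
integral closure of any basepoint free subalgebra. Applied to $A$, it
shows that the divisor above gives back $A$. Applied to finitely many
sections of a given divisor, it yields normality, finite generation and
properness of the contraction map. Theorems~\ref{thmA} and~\ref{thmB}
and Proposition~\ref{functor} together give the main theorem
of~\cite{AH}.

\begin{introthm}[Altmann--Hausen]
Taking the spectrum of the section algebra is a covariant functor from
proper polyhedral divisors on normal semiprojective varieties to normal
affine varieties with effective torus action. This functor is faithful
and essentially surjective.
\end{introthm}

The ingredients have the following sources. The formula for $\Delta_P$
is that of~\cite[2.4 and 2.5]{La}, and the proof of normality by
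valuations is taken from there as well; it goes back to
Demazure~\cite{De}. The other half of Lemma~\ref{closure} is the
classical argument for complete modules~\cite[Appendix~4]{ZS}.
Ilten and Kastner~\cite{IK} compute section algebras by normalizing
subalgebras. The exchange argument is Graver's~\cite{Gr} test set
argument from integer programming, transferred to a local ring.
Graver bases are known to describe the main component of the toric
Hilbert scheme~\cite{SST}, and that component is compared with the
construction of~\cite{AH} in~\cite{CP}. A different recipe starting
from generators, by restriction from a toric variety, is stated without
proof in~\cite[Section~11]{AH}. Our contribution is to show that the
model $Y$ above reduces the whole theorem to these elementary arguments.

Our $Y$ depends on the generators and need not be the minimal base
of~\cite{AH}. The theorem does not ask for minimality, and we do not
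discuss the further results of~\cite{AH} on minimal divisors, the
localized category and orbits. One auxiliary formula
of~\cite[Theorem~3.1]{AH} has to be corrected; see
Remark~\ref{correction}.

\tableofcontents

\section{Polyhedral divisors and their sections}

This section collects the definitions, all of which come
from~\cite{AH}. There the ground field $\K$ is algebraically closed of
characteristic zero; here it may be arbitrary. A variety is an integral
separated scheme of finite type over $\K$, and points need not be
closed. A variety $Y$ is \emph{semiprojective} if $\cO(Y)$ is finitely
generated and $Y\to\Spec\cO(Y)$ is projective.

Let $D$ be a rational Weil divisor on a normal variety $Y$. The nonzero
sections of $\cO(D)$ are the $f\in\K(Y)^*$ with $\ddiv f+D\ge0$, and
for these we put
$$
Y_f \;:=\; Y\setminus\Supp(\ddiv f+D).
$$
We call $D$ \emph{semiample} if, for some $n>0$, the sets $Y_f$ of the
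sections of $nD$ cover~$Y$. In that case $nD$ is Cartier. We call $D$
\emph{big} if some $nD$ with $n>0$ has a nonzero section $f$ with $Y_f$
affine.

Let $N$ and $M$ be dual lattices. All cones are convex, rational and
polyhedral. Fix a pointed cone $\sigma\subset N_\Q$; its dual
$\omega:=\sigma^\vee\subset M_\Q$ has full dimension.
A \emph{$\sigma$-polyhedron} is the Minkowski sum of $\sigma$ and a
nonempty polytope.

\begin{definition}\label{ppdef}
A \emph{polyhedral divisor} on $Y$ with tail cone $\sigma$ is a formal
sum $\D=\sum\Delta_P\otimes P$ over the prime divisors of $Y$, where the
$\Delta_P$ are $\sigma$-polyhedra, almost all equal to $\sigma$.
For $u\in\omega$, set
$$
\D(u) \;:=\; \sum_P \min_{v\in\Delta_P}\langle u,v\rangle\, P .
$$
We call $\D$ \emph{proper}, or a \emph{pp-divisor}, if $\D(u)$ is
semiample for all $u\in\omega$ and big for all $u$ in the interior of
$\omega$.
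\end{definition}

\begin{remark}
This is the definition in the introduction of~\cite{AH}.
In~\cite[Definition~2.7]{AH}, $\D$ is also required to lie in
$W\otimes\mathrm{CaDiv}_\Q(Y)$, where $W$ is the vector space spanned by
the support functions of $\sigma$-polyhedra. That is automatic: the
image of $\D$ in $W\otimes(\mathrm{Div}_\Q(Y)/\mathrm{CaDiv}_\Q(Y))$
vanishes under all evaluations, and these separate the elements of $W$.
\end{remark}

We have $\D(nu)=n\D(u)$ for $n\ge0$, and $\D(u)+\D(u')\le\D(u+u')$.
Moreover, $\omega$ is a finite union of cones on which $u\mapsto\D(u)$
is linear: prescribe, for each $\Delta_P\ne\sigma$, a vertex where the
minimum is to be attained. The inequality gives an $M$-graded sheaf of
algebras and its \emph{section algebra},
$$
\cA \;:=\; \bigoplus_{u\in\omega\cap M}\cO(\D(u))\,\chi^u,
\qquad
A(\D) \;:=\; \cA(Y)\;\subset\;\K(Y)[M].
$$
For a nonzero $a=f\chi^u\in A(\D)$, we write $Y_a$ for the set $Y_f$
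formed with respect to $\D(u)$. The fraction field of $\K(Y)[M]$ is
denoted by $L$.

\section{pp-divisors and affine varieties}

We now state the two halves of the correspondence, which are
Theorems~3.1 and~3.4 of~\cite{AH}. Let $T:=\Spec\K[M]$. An action of
$T$ on an affine variety $\Spec A$ is an $M$-grading of $A$. Its
\emph{weights} are the $u$ with $A_u\ne0$, and they span the
\emph{weight cone}. The action is \emph{effective}, meaning that its
kernel is the trivial group scheme, if and only if the weights
generate~$M$. A \emph{good quotient} is an affine invariant morphism
$\pi\colon Z\to Y$ with $\cO_Y=(\pi_*\cO_Z)^T$.

\begin{theorem}\label{thmA}
Let $\D$ be a pp-divisor on a normal semiprojective variety $Y$. Put
$A:=A(\D)$, $X:=\Spec A$ and $\tX:=\Spec_Y\cA$.
\begin{enumerate}
\item[(i)] $\tX$ is a normal variety of dimension $\dim Y+\dim T$.
The torus $T$ acts effectively on it, and $\pi\colon\tX\to Y$ is a good
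quotient.
\item[(ii)] $A$ is finitely generated and normal, with fraction
field $L$. The action of $T$ on $X$ is effective with weight cone
$\omega$. The canonical map $\rho\colon\tX\to X$ is equivariant, proper
and birational.
\item[(iii)] Every nonzero homogeneous $a\in A$ satisfies
$$
\pi(\tX_a)=Y_a, \qquad \cA(Y_a)[a^{-1}]=A[a^{-1}].
$$
If $Y_a$ is affine, then $\tX_a$ is affine and $\rho$ maps it
isomorphically onto $X_a$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Let $T$ act effectively, with weight cone $\omega$, on a normal affine
variety $\Spec A$. Then $A$ is isomorphic, as an $M$-graded algebra, to
$A(\D)$ for a pp-divisor $\D$ with tail cone $\omega^\vee$ on a normal
semiprojective variety.
\end{theorem}

The proofs are in Sections~\ref{sec:A} and~\ref{sec:B}.

\begin{remark}\label{correction}
The last formula of~\cite[Theorem~3.1(iii)]{AH} says that
$\cA(Y_a)_w=A[a^{-1}]_w$ for all $w\in\omega\cap M$. This is false in
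general. Take $Y=\Spec\K[t]$, $\sigma=\{0\}\subset\Q$ and
$\D=[0,1]\otimes\{0\}$. Then $A=\K[\chi,t\chi^{-1}]$. For $a=\chi$ we
have $Y_a=Y$, so $\chi^{-1}$ lies in $A[a^{-1}]$ but not in $\cA(Y_a)$.
This is why $a$ is inverted on both sides in~(iii).

The formula does hold for $a=f\chi^u$ if $\D$ is linear on the cone
spanned by $u$ and~$w$. One inclusion follows from~(iii). For the other,
$g\chi^wa^k\in A$ means $\ddiv g+\D(w)+k(\ddiv f+\D(u))\ge0$, and the
last term vanishes on $Y_a$.
\end{remark}

\section{Ingredients from valuation theory}

The purpose of this section is to prove the lemma behind both theorems.
We use three standard facts.
\begin{enumerate}
\item[(V1)] The integral closure of a subring $B$ in a field $L$ is the
intersection of the valuation rings of $L$ containing $B$
\cite[Corollary~5.22]{AM}.
\item[(V2)] Let $Y$ be a variety that is proper over $\Spec C$, where
$C\subset\cO(Y)$ is noetherian. A valuation ring of a field
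$L\supset\K(Y)$ that contains $C$ contains $\cO_{Y,y}$ for some $y\in Y$
\cite[Theorem~II.4.7]{Ha}.
\item[(V3)] The integral closure of a finitely generated $\K$-domain $B$
in a finite extension of its fraction field is a finite $B$-module
\cite[Theorem~I.3.9A]{Ha}. The same then holds for a finitely generated
extension, since its algebraic elements form a finite extension.
\end{enumerate}

\begin{definition}
Let $\D$ be a polyhedral divisor on a normal variety $Y$. A graded
subalgebra $B\subset A(\D)$ is \emph{basepoint free} if for all
$u\in\omega\cap M$ and $y\in Y$ there are $n>0$ and a nonzero
$b\in B_{nu}$ with $y\in Y_b$.
\end{definition}

\begin{lemma}\label{closure}
Let $\D$ be a polyhedral divisor on a normal variety $Y$. Let
$B\subset A(\D)$ be finitely generated and basepoint free, and let $Y$
be proper over $\Spec B_0$. Then $A(\D)$ is the integral closure of $B$
in $L$. In particular, it is normal and a finite $B$-module.
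\end{lemma}

\begin{proof}
For $v\in\sigma$, respectively for $v\in\Delta_P$, the rules
$$
\sum f_u\chi^u\;\mapsto\;\min_{f_u\ne0}\langle u,v\rangle,
\qquad
\sum f_u\chi^u\;\mapsto\;
\min_{f_u\ne0}\bigl(\ord_Pf_u+\langle u,v\rangle\bigr)
$$
define valuations of $L$, namely Gauss extensions of the trivial
valuation and of $\ord_P$. By definition, $A(\D)$ is the subset of the
factorial ring $\K(Y)[M]$ where all of them are nonnegative. So $A(\D)$
is integrally closed in $L$.

By~(V1), it remains to show that each valuation ring $R\supset B$ of $L$
contains each nonzero $a=g\chi^u\in A(\D)$. By~(V2), we have
$\cO_{Y,y}\subset R$ for some $y$. Choose $b=f\chi^{nu}\in B$ with
$y\in Y_b$. Near $y$ we have $\ddiv f=-n\D(u)$, and thus
$$
\ddiv(g^n/f)\;=\;n\,(\ddiv g+\D(u))\;\ge\;0 .
$$
Since $Y$ is normal, $g^n/f\in\cO_{Y,y}$. Hence $a^n=(g^n/f)\,b$ lies
in $R$, and so does $a$. Finiteness follows from~(V3).
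\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

In this section, we apply Lemma~\ref{closure} first on $Y$ and then on
its affine open subsets.

\begin{proof}[Proof of Theorem~\ref{thmA}]
\emph{Step 1: the algebra $A$.}
Cover $\omega$ by finitely many cones on which $\D$ is linear, and let
$w_1,\dots,w_s\in M$ be a list of generators of these cones. By
semiampleness, after replacing the $w_i$ by positive multiples, there
are finite sets $G_i\subset A_{w_i}\setminus\{0\}$ such that the $Y_b$
with $b\in G_i$ cover $Y$. In particular, the weight cone is $\omega$.
Let $B$ be the algebra generated by $A_0=\cO(Y)$ and all the $G_i$.

Given $u\in\omega\cap M$ and $y\in Y$, write $nu=\sum m_iw_i$ with $n>0$
and $m_i\in\N$, using only the generators of one cone. Choose
$b_i\in G_i$ with $y\in Y_{b_i}$, and set $b:=\prod b_i^{m_i}$. Then
$y\in Y_b$, because $\D(nu)=\sum m_i\D(w_i)$. So $B$ is basepoint free.
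By Lemma~\ref{closure}, $A$ is normal and finitely generated.

\smallskip
\emph{Step 2: the variety $\tX$.}
Let $V\subset Y$ be nonempty, open and affine. Lemma~\ref{closure}
applies to $\D|_V$ and the algebra $\cO(V)B$, whose degree zero part is
$\cO(V)$. So $\cA(V)$ is a normal domain, finite over $\cO(V)B$.
Therefore $\tX$ is a normal variety, and
$$
(\pi,\rho)\colon\tX\;\to\;Y\times_{\Spec A_0}X
$$
is finite. The target is proper over $X$, so $\rho$ is proper.

The gradings make $\rho$ equivariant. The map $\pi$ is a good quotient
because it is affine and $\cA_0=\cO_Y$. If $V$ avoids all $P$ with
$\Delta_P\ne\sigma$, then $\cA(V)=\cO(V)[\omega\cap M]$. Since
$\omega\cap M$ generates $M$, the action on $\tX$ is effective and
$\K(\tX)=L$. This also gives the dimension, and~(i) is proved.

\smallskip
\emph{Step 3: localization.}
Let $0\ne a\in A_u$. Replacing $a$ by a power does not affect~(iii), so
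we may assume that $\D(u)$ is Cartier. Near $y\in Y$, choose a generator
$e$ of $\cA_u$ and write $a=he$ with $h\in\cO_{Y,y}$. Then $e^n$ freely
generates $\cA_{nu}$ near $y$. Hence $a$ is nilpotent in the fiber
algebra $\cA\otimes\kappa(y)$ if and only if $h(y)=0$, that is, if and
only if $y\notin Y_a$. This says that $\pi(\tX_a)=Y_a$.

Consequently $\tX_a=\pi^{-1}(Y_a)_a$. A global function $a$ on any
variety $Z$ satisfies $\cO(Z_a)=\cO(Z)[a^{-1}]$. Taking $Z=\tX$ and
$Z=\pi^{-1}(Y_a)$, we get
$$
A[a^{-1}]\;=\;\cO(\tX_a)\;=\;\cA(Y_a)[a^{-1}].
$$
If $Y_a$ is affine, then so is $\pi^{-1}(Y_a)_a$, and the first equality
shows that $\tX_a\to X_a$ is an isomorphism. This proves~(iii). By
bigness, some $Y_a$ is affine. So $\rho$ is birational, $A$ has fraction
field $L$, and $T$ acts effectively on $X$. This completes~(ii).
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

In this section, $A$ is as in Theorem~\ref{thmB}. Invert all its
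nonzero homogeneous elements. The degree zero part of the resulting ring
is a field $E$. Since the weights generate $M$, we can choose nonzero
homogeneous fractions whose degrees form a basis of $M$. This identifies
the ring with $E[M]$. Fix generators
$$
a_i=f_i\chi^{u_i},\qquad f_i\in E^*,\qquad i=1,\dots,r,
$$
of the $\K$-algebra $A$. The $u_i$ span the full-dimensional cone
$\omega$, so $\sigma:=\omega^\vee$ is pointed. Put
$\deg\alpha:=\sum\alpha_iu_i$ for $\alpha\in\Q^r$. A \emph{monomial} is
an element $a^\alpha=f^\alpha\chi^{\deg\alpha}$ with $\alpha\in\N^r$.

By Gordan's lemma, the lattice points of a cone form a finitely
generated monoid. Thus $A_0$ is finitely generated, and the monoid
$$
S\;:=\;\{(\alpha,\beta)\in\N^r\times\N^r;\ \deg\alpha=\deg\beta\}
$$
has finitely many generators $(\gamma_1,\delta_1),\dots,
(\gamma_m,\delta_m)$. Set $g_k:=a^{\delta_k}/a^{\gamma_k}\in E^*$.
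Every ratio of two monomials of equal degree is a product of some of the
$g_k$. Every element of $E$ is a quotient of linear combinations of such
ratios, so $E=\K(g_1,\dots,g_m)$.

The inclusion $A_0\subset E$ and the $g_k$ define a morphism
$$
\Spec E\;\to\;\Spec A_0\times(\PP^1)^m .
$$
Let $Y$ be the normalization of the closure of its image. Then
$\K(Y)=E$, and $Y$ is finite over $\Spec A_0\times(\PP^1)^m$. This has
three consequences.
\begin{enumerate}
\item[(a)] $Y$ is projective over $\Spec A_0$.
\item[(b)] For all $y\in Y$ and all $k$, one of $g_k$, $g_k^{-1}$ lies
in $\cO_{Y,y}$.
\item[(c)] The open set $U\subset Y$ where all $g_k$ are units is
affine, as it is the preimage of
$\Spec A_0\times(\PP^1\setminus\{0,\infty\})^m$.
\end{enumerate}

\begin{lemma}\label{exchange}
Let $y\in Y$, and let $u$ be a weight of $A$. Then there is a monomial
$a^\alpha$ of degree $u$ such that $a^\beta/a^\alpha\in\cO_{Y,y}$ for
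all monomials $a^\beta$ of degree $u$.
\end{lemma}

\begin{proof}
Among the modules $\cO_{Y,y}\,a^\alpha\subset E\chi^u$ with
$\deg\alpha=u$, there is one that is maximal under inclusion. Indeed, by
Dickson's lemma only finitely many of these $\alpha\in\N^r$ are minimal
in the componentwise order. As $A_0\subset\cO_{Y,y}$, each of the modules
is contained in one given by such an exponent.

Let $\cO_{Y,y}\,a^\alpha$ be maximal, and let $a^\beta$ have degree $u$.
Write $(\alpha,\beta)$ as a sum of generators of $S$. If
$(\gamma_k,\delta_k)$ occurs in the sum, then $\gamma_k\le\alpha$, so
$$
g_k\,a^\alpha\;=\;a^{\alpha-\gamma_k+\delta_k}
$$
is again a monomial of degree $u$. If $g_k$ were not in $\cO_{Y,y}$,
then~(b) would give $\cO_{Y,y}\,a^\alpha\subsetneq
\cO_{Y,y}\,g_ka^\alpha$, contradicting maximality. So all $g_k$ that
occur lie in $\cO_{Y,y}$, and so does their product $a^\beta/a^\alpha$.
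\end{proof}

For $c\in\Q^r$, set
$\Delta(c):=\{v\in N_\Q;\ \langle u_i,v\rangle\ge-c_i
\text{ for all }i\}$.
We need Farkas' lemma and the duality theorem of linear
programming~\cite[Corollaries~7.1e and~7.1g]{Sch}, in the following
form. Suppose that $\alpha\cdot c\ge0$ for all $\alpha\in\Q_{\ge0}^r$
with $\deg\alpha=0$. Then $\Delta(c)$ is nonempty, hence a
$\sigma$-polyhedron, and for all $u\in\omega$ we have
\begin{equation}\label{duality}
\min_{v\in\Delta(c)}\langle u,v\rangle
\;=\;
\max\{-\beta\cdot c;\ \beta\in\Q_{\ge0}^r,\ \deg\beta=u\},
\end{equation}
where both extrema are attained.

\begin{proof}[Proof of Theorem~\ref{thmB}]
For a prime divisor $P\subset Y$, let
$c_P:=(\ord_Pf_1,\dots,\ord_Pf_r)$. Monomials of degree zero are regular
on $Y$, so $c_P$ satisfies the hypothesis of~\eqref{duality}. Almost all
$c_P$ vanish, and $\Delta(0)=\sigma$. We obtain a polyhedral divisor
$$
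\D\;:=\;\sum_P\Delta(c_P)\otimes P .
$$
The inequalities defining $\Delta(c_P)$ give $\ddiv f_i+\D(u_i)\ge0$.
Thus $A\subset A(\D)$.

Fix $u\in\omega$. Choose an optimal $\beta$ in~\eqref{duality} for $c=0$
and for each of the finitely many $c_P\ne0$. Let $n>0$ be any common
denominator of these vectors. Then $nu$ is a weight, and $\D(nu)$ is the
coefficientwise maximum of the divisors $-\ddiv f^\beta$, where
$\beta\in\N^r$ and $\deg\beta=nu$. Hence every monomial $a^\alpha$ of
degree $nu$ satisfies
$$
\ddiv f^\alpha+\D(nu)\;=\;-\min_{\deg\beta=nu}\ddiv(a^\beta/a^\alpha).
$$
The support of this effective divisor is the union of the poles of the
ratios $a^\beta/a^\alpha$. Since $Y$ is normal, we conclude that
\begin{equation}\label{locus}
Y_{a^\alpha}\;=\;\{y\in Y;\ a^\beta/a^\alpha\in\cO_{Y,y}
\text{ for all monomials $a^\beta$ of degree $nu$}\}.
\end{equation}
By Lemma~\ref{exchange}, these sets cover $Y$. So $\D(u)$ is semiample,
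and $A\subset A(\D)$ is basepoint free.

If $u$ is interior to $\omega$, then it is a combination of all the
$u_i$ with strictly positive coefficients. So, after passing to a
multiple of $n$, there is an $\alpha\in\N^r$ of degree $nu$ with
$\alpha\ge\gamma_k$ and $\alpha\ge\delta_k$ for all $k$. Then all $g_k$
and $g_k^{-1}$ are among the ratios in~\eqref{locus}, and each of these
ratios is a product of some of the $g_k$. Therefore $Y_{a^\alpha}=U$,
which is affine by~(c). So $\D(u)$ is big, and $\D$ is a pp-divisor.

By~(a), Lemma~\ref{closure} applies with $B=A$. It says that $A(\D)$ is
the integral closure of $A$ in its fraction field $L$. As $A$ is normal,
$A(\D)=A$. In degree zero this reads $\cO(Y)=A_0$, so $Y$ is
semiprojective by~(a).
\end{proof}

\section{The functor}

It remains to treat morphisms. We recall the two categories
from~\cite[Section~8]{AH}. A morphism $\varphi$ from a $T$-variety to a
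$T'$-variety is \emph{equivariant} if
$\varphi(t\cdot x)=\widetilde\varphi(t)\cdot\varphi(x)$ for some
homomorphism $\widetilde\varphi\colon T\to T'$.

\begin{definition}
Let $\D$ and $\D'$ be pp-divisors on normal semiprojective varieties $Y$
and $Y'$, with tail cones $\sigma\subset N_\Q$ and
$\sigma'\subset N'_\Q$. A \emph{map} $(\psi,F,\ff)\colon\D\to\D'$
consists of a dominant morphism $\psi\colon Y\to Y'$, a homomorphism
$F\colon N\to N'$ with $F(\sigma)\subset\sigma'$, and an element
$\ff\in N'\otimes\K(Y)^*=\Hom(M',\K(Y)^*)$, subject to
\begin{equation}\label{mapineq}
\psi^*\D'(u)\;\le\;\D(F^*u)+\ddiv\ff(u)
\qquad\text{for all }u\in\omega'\cap M'.
\end{equation}
The identity is $(\id,\id,1)$. Following $(\psi,F,\ff)$ by
$(\psi',F',\ff')$ gives the triple formed by $\psi'\psi$, $F'F$ and
$u\mapsto\ff(F'^*u)\,\psi^*\ff'(u)$.
\end{definition}

\begin{proposition}\label{functor}
The assignment $\D\mapsto\Spec A(\D)$ extends to a faithful covariant
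functor into the category of normal affine varieties with effective
torus action and equivariant morphisms.
\end{proposition}

\begin{proof}
Theorem~\ref{thmA} takes care of objects. As in~\cite{AH}, a map
$(\psi,F,\ff)$ gives a ring homomorphism
$$
\Phi\colon\K(Y')[M']\to\K(Y)[M],
\qquad
h\chi^u\;\mapsto\;\psi^*(h)\,\ff(u)\,\chi^{F^*u}.
$$
Pulling back $\ddiv h+\D'(u)\ge0$ and using~\eqref{mapineq} shows that
$\Phi(A(\D')_u)\subset A(\D)_{F^*u}$. So $\Phi$ induces an equivariant
morphism $\Spec A(\D)\to\Spec A(\D')$. The identity triple gives the
identity, and a composite triple gives $\Phi\circ\Phi'$.

The triple can be read off from $\Phi$. Indeed, the restriction to
$\K(Y')$ determines $\psi$, and the elements $\Phi(\chi^u)$ determine $F$
and $\ff$. So it suffices to show that $\Phi$ is determined by its
restriction to $A(\D')$. Let $x\in\K(Y')[M']$ be homogeneous. By
Theorem~\ref{thmA}(ii), there is a nonzero $b\in A(\D')$ with
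$bx\in A(\D')$. Passing to a homogeneous component, we may take $b$
homogeneous. Then $b$ is a unit of $\K(Y')[M']$, and
$\Phi(x)=\Phi(bx)/\Phi(b)$.
\end{proof}

By Theorem~\ref{thmB}, the functor is essentially surjective. This
proves the theorem stated in the introduction.

\section{Two examples}\label{sec:examples}

We close by carrying out the construction of Section~\ref{sec:B} in two
cases. The first recovers the divisor found by toric methods
in~\cite[Section~11]{AH}.

\begin{example}
Let $A=\K[z_1,\dots,z_4]/(z_1^3+z_2^4+z_3z_4)$, where the generators
have degrees $(4,0)$, $(3,0)$, $(0,1)$ and $(12,-1)$. Then $A_0=\K$, and
$\sigma$ is spanned by $(1,0)$ and $(1,12)$. The relations among the
degrees are the vectors $(3i,4j,l,l)$ with $i+j+l=0$. So $S$ is
generated by the pairs $(e_i,e_i)$ and the pairs of exponents of
$z_1^3$, $z_2^4$, $z_3z_4$. With $t:=-z_1^3/(z_3z_4)$, the nonconstant
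$g_k$ are $-t$, $t-1$, $(1-t)/t$ and their inverses. Hence $Y=\PP^1$.
Choosing $\chi^{(1,0)}=z_1/z_2$ and $\chi^{(0,1)}=z_3$, we find
$$
f_1=f_2=\frac{1-t}{t},\qquad f_3=1,\qquad f_4=\frac{(t-1)^3}{t^4}.
$$
The nonzero order vectors are $c_0=(-1,-1,0,-4)$, $c_1=(1,1,0,3)$ and
$c_\infty=(0,0,0,1)$. They give
$$
\Delta_0=(\tfrac13,0)+\sigma,\qquad
\Delta_1=(-\tfrac14,0)+\sigma,\qquad
\Delta_\infty=(\{0\}\times[0,1])+\sigma .
$$
\end{example}

\begin{example}
Let $A=\K[z_1,z_2,z_3]$ with the standard grading. The $g_k$ are the
ratios $z_i/z_j$, so $Y$ is the blow-up of $\PP^2$ in the three
coordinate points, and $\D(1)$ is the pullback of a line. The minimal
base is $\PP^2$. The three extra curves do no harm, since
Lemma~\ref{closure} does not require the model to be minimal.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH}
K.~Altmann, J.~Hausen:
Polyhedral divisors and algebraic torus actions.
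Math. Ann. 334 (2006), 557--607.
Cited according to arXiv:math/0306285.

\bibitem{AM}
M.~F.~Atiyah, I.~G.~Macdonald:
Introduction to Commutative Algebra. Addison-Wesley, 1969.

\bibitem{CP}
O.~V.~Chuvashova, N.~A.~Pechenkin:
Quotients of an affine variety by an action of a torus.
arXiv:1202.5760.

\bibitem{De}
M.~Demazure:
Anneaux gradu\'es normaux. In: Introduction \`a la th\'eorie des
singularit\'es~II, Travaux en Cours 37, Hermann, 1988, 35--68.

\bibitem{Gi}
P.-A.~Gillard:
Torus actions on affine varieties over characteristic zero fields.
arXiv:2208.01495.

\bibitem{Gr}
J.~E.~Graver:
On the foundations of linear and integer linear programming~I.
Math. Programming 9 (1975), 207--226.

\bibitem{Ha}
R.~Hartshorne:
Algebraic Geometry. Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{IK}
N.~O.~Ilten, L.~Kastner:
Calculating generators of multigraded algebras. arXiv:1203.5382.

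\bibitem{La}
K.~Langlois:
Polyhedral divisors and torus actions of complexity one over arbitrary
fields. arXiv:1207.0208.

\bibitem{MN}
G.~Mart\'inez-N\'u\~nez:
Polyhedral divisors and algebraic torus actions over arbitrary fields.
arXiv:2506.22734.

\bibitem{Sch}
A.~Schrijver:
Theory of Linear and Integer Programming. Wiley, 1986.

\bibitem{SST}
M.~Stillman, B.~Sturmfels, R.~R.~Thomas:
Algorithms for the toric Hilbert scheme. arXiv:math/0010130.

\bibitem{ZS}
O.~Zariski, P.~Samuel:
Commutative Algebra, Vol.~II. Van Nostrand, 1960.

\end{thebibliography}

\end{document}
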